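\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}

\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{A short proof of fine continuity for $\BV$ functions \\
on metric spaces
\footnote{{\it Keywords\,}: bounded variation, metric measure space, fine topology, jump values, level sets, boxing inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
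\maketitle

\begin{abstract}
Lahti proved that on a complete metric space with a doubling measure and a Poincar\'e inequality, the set of approximate values of a $\BV$ function is $1$-finely upper hemicontinuous outside a set of codimension $1$ Hausdorff measure zero. We give a short proof that works directly with level sets and makes no use of quasicontinuity.
\end{abstract}

\section{Introduction}

Let $(X,d,\mu)$ be a complete metric space with a doubling measure and a Poincar\'e inequality. For $p>1$, a Newton-Sobolev function on $X$ is continuous in the $p$-fine topology outside a set of $p$-capacity zero, see \cite{JaBj,Kor} or \cite[Theorem 11.40]{BB}. The usual proof has two steps. One shows that the function is quasicontinuous, and then that a set of small capacity has a fine closure of small capacity.

A $\BV$ function $u$ can jump, and so it is natural to assign to it several values $u^1(x),\ldots,u^n(x)$ at each point. Lahti introduced the $1$-fine topology and proved in \cite[Theorem 5.2]{L} that the set of these values is $1$-finely upper hemicontinuous at almost every point with respect to the codimension $1$ Hausdorff measure $\cH$. His proof, the only earlier one we know of, follows the same two steps. The first is the main theorem of Lahti and Shanmugalingam \cite{LaSh}, which rests on discrete convolutions over Whitney coverings and on a separate analysis of the jump set. The second uses discrete convolutions again, along with the theory of the $\BV$-capacity and a boxing inequality.

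Here we prove the same statement, Theorem~\ref{thm:main}, without either step. The fine neighborhood of $x$ can simply be written down. Take a suitable small neighborhood $J\subset\R$ of $\{u^1(x),\ldots,u^n(x)\}$. Then, up to an $\cH$-null set, the required neighborhood consists of the points at which $\{u\notin J\}$ has density zero. It is $1$-finely open because $\{u\notin J\}$ has finite perimeter. Jump points need no separate treatment. From $\BV$ theory we quote only the basic properties of perimeter, the coarea formula, and Ambrosio's theorem on sets of finite perimeter, which is already needed to define the number $n$.

The ingredients have close predecessors. Lemma~\ref{lem:boxing} is a form of Gustin's boxing inequality \cite{Gus}, proved by the stopping time argument of \cite{KKST08} and \cite[Lemma 4.3]{L}. Proposition~\ref{prop:exterior} is implicit in the proofs of \cite[Proposition 4.4]{L} and \cite[Lemma 3.3]{L2}, whose idea we follow; it is stated in \cite[Proposition 4.4]{L2}, where it is deduced from quasicontinuity. Using a countable dense set of levels is classical, see \cite[Section 5.9]{EG}. The finiteness of the approximate limits is \cite[Lemma 3.2]{KKST14}, and counting jump values by their densities goes back to \cite{LaSh}; we describe these values as in \cite{CKS}. What we add is the observation that Proposition~\ref{prop:exterior}, applied to the sets $\{u\notin J\}$, already gives the whole theorem, together with a single estimate that yields both this proposition and the finiteness. None of the results cited in this paragraph is assumed below.

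\section{Preliminaries}

Our assumptions and definitions are those of \cite{L}. The metric space $(X,d)$ is complete and has at least two points, and $\mu$ is a Borel regular outer measure with
\[
0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty
\]
for all open balls. A Borel function $g\ge 0$ is an upper gradient of $v$ if $|v(x)-v(y)|$ is at most the integral of $g$ along every rectifiable curve joining $x$ to $y$. We assume the $(1,1)$-Poincar\'e inequality: for some $C_P>0$ and $\lambda\ge 1$,
\[
\frac{1}{\mu(B(x,r))}\int_{B(x,r)}|v-v_{B(x,r)}|\,d\mu
\le \frac{C_P r}{\mu(B(x,\lambda r))}\int_{B(x,\lambda r)}g\,d\mu
\]
whenever $g$ is an upper gradient of $v\in L^1_{\loc}(X)$. Here $v_{B(x,r)}$ is the mean of $v$ over the ball.

For $A\subset X$ and $R>0$, let
\[
\cH_R(A):=\inf\sum_i\frac{\mu(B(x_i,r_i))}{r_i},\qquad \cH(A):=\sup_{R>0}\cH_R(A),
\]
where the infimum is over all coverings of $A$ by at most countably many balls with $r_i\le R$. Both set functions are countably subadditive. For $A$ contained in an open set $\Omega$, the relative $1$-capacity is
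\[
\rcapa_1(A,\Omega):=\inf\int_\Omega g\,d\mu,
\]
where $g\in L^1(X)$ runs over the upper gradients of functions $v\in L^1(X)$ that satisfy $v\ge 1$ everywhere in $A$ and $v=0$ everywhere in $X\setminus\Omega$.

For open $\Omega$, the total variation $\|Du\|(\Omega)$ is the infimum of $\liminf_i\int_\Omega g_i\,d\mu$, where the $g_i$ are upper gradients of locally Lipschitz functions converging to $u$ in $L^1_{\loc}(\Omega)$. We write $u\in\BV(X)$ if $u\in L^1(X)$ and $\|Du\|(X)<\infty$, and we always work with a real-valued Borel representative. A $\mu$-measurable set $E$ has finite perimeter if $P(E,X)<\infty$, where $P(E,\Omega):=\|D\chi_E\|(\Omega)$. In that case
\[
P(E,A):=\inf\{P(E,W):\,W\supset A\textrm{ is open}\}
\]
defines a finite Borel measure. The sets of finite perimeter form an algebra, and for $u\in \BV(X)$ the coarea formula
\begin{equation}\label{eq:coarea}
\|Du\|(X)=\int_{-\infty}^\infty P(\{u>t\},X)\,dt
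\end{equation}
holds. For these facts see \cite[Theorem 3.4, Propositions 4.2 and 4.7]{M}. The Poincar\'e inequality, applied to approximations of $\chi_E$, gives the relative isoperimetric inequality
\begin{equation}\label{eq:isop}
\min\{\mu(B(x,r)\cap E),\,\mu(B(x,r)\setminus E)\}\le 2C_P\, r\,P(E,B(x,\lambda r)).
\end{equation}

Put
\[
\Theta_E(x,r):=\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))},\qquad
O_E:=\Big\{x\in X:\,\lim_{r\to 0^+}\Theta_E(x,r)=0\Big\}.
\]
If $x\in O_E$, we say that $E$ has density zero at $x$. The measure theoretic boundary is $\partial^*E:=X\setminus(O_E\cup O_{X\setminus E})$.

\begin{theorem}[{Ambrosio \cite[Theorems 5.3 and 5.4]{A}}]\label{thm:ambrosio}
There is $\gamma\in(0,1/2]$, depending only on $C_d,C_P,\lambda$, such that every set $E$ of finite perimeter satisfies $P(E,X\setminus\partial^*E)=0$ and
\[
\gamma\le\liminf_{r\to0^+}\Theta_E(x,r)\le\limsup_{r\to0^+}\Theta_E(x,r)\le 1-\gamma
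\quad\textrm{for }\cH\textrm{-a.e. }x\in\partial^*E.
\]
\end{theorem}

We fix any $\gamma$ for which this conclusion holds in $X$. All we use is that, for $E$ of finite perimeter, $P(E,O_E)=0$ and
\begin{equation}\label{eq:gamma}
\liminf_{r\to0^+}\Theta_E(x,r)\ge\gamma\qquad\textrm{for }\cH\textrm{-a.e. }x\in X\setminus O_E.
\end{equation}
The letter $C$ stands for constants that depend only on $C_d,C_P,\lambda,\gamma$.

Let $n:=\lfloor 1/\gamma\rfloor$ and $\overline\R:=[-\infty,\infty]$. The first and last jump values of $u\in\BV(X)$ are its approximate limits
\begin{align*}
u^1(x)=u^\wedge(x)&:=\sup\{t\in\overline\R:\,\{u<t\}\textrm{ has density zero at }x\},\\
u^n(x)=u^\vee(x)&:=\inf\{t\in\overline\R:\,\{u>t\}\textrm{ has density zero at }x\}.
\end{align*}
The values with $2\le l\le n-1$ are defined recursively. If $u^{l-1}(x)<u^\vee(x)$, then $u^l(x)$ is the supremum of those $t\in\overline\R$ for which
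\begin{equation}\label{eq:jump values}
\{u^{l-1}(x)+\delta<u<t\}\textrm{ has density zero at }x\textrm{ for all }\delta>0.
\end{equation}
Otherwise $u^l(x):=u^\vee(x)$.

\section{Estimates for the Hausdorff content}

We first isolate a standard covering argument, see e.g. \cite[Section 2.4]{AT}, which will be used twice.

\begin{lemma}\label{lem:covering}
Let $\nu$ be a Borel measure, let $W\subset X$ be open, and let $M,R>0$. Suppose that each point $y$ of a set $A$ is the center of a ball $B(y,s)\subset W$ with $s\le R/5$ and $\mu(B(y,s))/s\le M\nu(B(y,s))$. Then $\cH_R(A)\le C_d^3M\nu(W)$.
\end{lemma}

\begin{proof}
The $5$-covering theorem selects from these balls at most countably many pairwise disjoint ones $B(y_i,s_i)$ such that the balls $B(y_i,5s_i)$ cover $A$. Hence
\[
\cH_R(A)\le\sum_i\frac{\mu(B(y_i,5s_i))}{5s_i}\le C_d^3M\sum_i\nu(B(y_i,s_i))\le C_d^3M\nu(W).\qedhere
\]
\end{proof}

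The following boxing inequality covers the measure theoretic interior and boundary of $E$ at the same time, and it does not require $E$ to be small.

\begin{lemma}\label{lem:boxing}
Let $E$ have finite perimeter, let $A\subset X$ and $R>0$, and let $W$ be an open set containing $B(y,R)$ for every $y\in A$. Then
\[
\cH_R(A\setminus O_E)\le C\left(\frac{\mu(E\cap W)}{R}+P(E,W)\right).
\]
\end{lemma}

\begin{proof}
Let $\nu:=\mu(E\cap\,\cdot\,)/R+P(E,\cdot)$. By \eqref{eq:gamma}, it suffices to cover the points $y\in A$ with $\liminf_{s\to0^+}\Theta_E(y,s)\ge\gamma$. For such $y$, let $s$ be the first of the radii $2^{-k}R/(5\lambda)$, $k=0,1,\ldots$, for which $\Theta_E(y,s)>\gamma/(2C_d)$. We claim that
\[
\mu(E\cap B(y,s))\le Cs\,\nu(B(y,\lambda s)).
\]
If $k=0$, then $R=5\lambda s$, and this holds by the definition of $\nu$. If $k\ge 1$, then $\Theta_E(y,s)\le C_d\Theta_E(y,2s)\le\gamma/2\le 1/2$, and it holds by \eqref{eq:isop}. Doubling and the choice of $s$ now give
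\[
\mu(B(y,\lambda s))\le C\mu(B(y,s))\le C\mu(E\cap B(y,s))\le Cs\,\nu(B(y,\lambda s)).
\]
Since $\lambda s\le R/5$, Lemma~\ref{lem:covering} applies to the balls $B(y,\lambda s)\subset W$.
\end{proof}

\section{The $1$-fine topology}

We recall the definition from \cite[Definition 4.1]{L}.

\begin{definition}
A set $U\subset X$ is \emph{$1$-finely open} if
\[
\lim_{r\to0^+}r\,\frac{\rcapa_1(B(x,r)\setminus U,B(x,2r))}{\mu(B(x,r))}=0\qquad\textrm{for every }x\in U.
\]
These are the open sets of the \emph{$1$-fine topology}.
\end{definition}

The only property of capacity that we need is the elementary bound
\begin{equation}\label{eq:cap}
\rcapa_1(A,B(x,2r))\le C_d\cH_{r/3}(A)\qquad\textrm{for }A\subset B(x,r).
\end{equation}
To see it, cover $A$ by balls $B(x_i,r_i)$ that meet $A$ and have $r_i\le r/3$, so that $B(x_i,2r_i)\subset B(x,2r)$. The function
\[
v:=\sup_i\,\min\{1,(2-d(\cdot,x_i)/r_i)_+\}
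\]
equals $1$ in $A$ and $0$ outside $B(x,2r)$. It has the upper gradient $\sum_i\chi_{B(x_i,2r_i)}/r_i$, whose integral is at most $C_d\sum_i\mu(B(x_i,r_i))/r_i$.

\begin{proposition}\label{prop:exterior}
For every set $E$ of finite perimeter there is an $\cH$-null set $N_E$ such that $O_E\setminus N$ is $1$-finely open whenever $N\supset N_E$ and $\cH(N)=0$.
\end{proposition}

\begin{proof}
Let $N_E:=\bigcup_{j\in\N}A_j$, where
\[
A_j:=\left\{x\in O_E:\,\limsup_{r\to0^+}r\frac{P(E,B(x,r))}{\mu(B(x,r))}>\frac1j\right\}.
\]
For every $R>0$ and every open $W\supset O_E$, Lemma~\ref{lem:covering} gives $\cH_R(A_j)\le C_d^3\,jP(E,W)$. Since $P(E,O_E)=0$, it follows that $\cH(A_j)=0$. Thus $\cH(N_E)=0$.

Let $N\supset N_E$ be $\cH$-null, and let $x\in U:=O_E\setminus N$. We use \eqref{eq:cap} and $\cH_{r/3}(N)=0$, and then Lemma~\ref{lem:boxing} with $A=B(x,r)$, $R=r/3$ and $W=B(x,2r)$:
\begin{align*}
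r\,\frac{\rcapa_1(B(x,r)\setminus U,B(x,2r))}{\mu(B(x,r))}
&\le C_d\,r\,\frac{\cH_{r/3}(B(x,r)\setminus O_E)}{\mu(B(x,r))}\\
&\le C\left(\Theta_E(x,2r)+r\,\frac{P(E,B(x,2r))}{\mu(B(x,2r))}\right).
\end{align*}
Both terms tend to zero as $r\to0^+$, because $x\in O_E\setminus N_E$.
\end{proof}

\section{Fine continuity}

Fix $u\in\BV(X)$. By \eqref{eq:coarea}, there is a countable dense set $T\subset\R$ such that $\{u>t\}$ has finite perimeter for all $t\in T$. Let $\cJ$ be the countable family of all finite unions of intervals $(a,b]$ with $a,b\in T$. For $J\in\cJ$, the sets $\{u\in J\}$ and $\{u\notin J\}$ have finite perimeter, since such sets form an algebra.

\begin{definition}
For $x\in X$, let $K(x)$ be the set of those $t\in\overline\R$ that have no open neighborhood $V\subset\overline\R$ for which $\{u\in V\}$ has density zero at $x$.
\end{definition}

A finite union of sets of density zero has density zero. So by the compactness of $\overline\R$,
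\begin{equation}\label{eq:compact}
\{u\in F\}\textrm{ has density zero at }x\textrm{ if }F\subset\overline\R\setminus K(x)\textrm{ is closed in }\overline\R.
\end{equation}
In particular, $K(x)\neq\emptyset$.

\begin{lemma}\label{lem:values}
For $\cH$-almost every $x\in X$, we have $K(x)=\{u^1(x),\ldots,u^n(x)\}\subset\R$.
\end{lemma}

\begin{proof}
The set $Z:=\{x\in X:\,\infty\in K(x)\}$ is disjoint from $O_{\{u>t\}}$ for every $t\in\R$. So for each $R>0$, Lemma~\ref{lem:boxing} with $A=W=X$ gives
\[
\cH_R(Z)\le C\left(\frac{\mu(\{u>t\})}{R}+P(\{u>t\},X)\right)\qquad\textrm{for a.e. }t>0.
\]
The right-hand side is integrable over $(0,\infty)$, by $u\in L^1(X)$ and \eqref{eq:coarea}. Hence $\cH(Z)=0$. The same applies to $-u$, and so $K(x)\subset\R$ for $\cH$-almost every $x$.

By \eqref{eq:gamma}, $\cH$-almost every $x$ has the further property that each set $\{u\in J\}$, $J\in\cJ$, has either density zero or lower density at least $\gamma$ at $x$. Fix a point $x$ with both properties. Any $m$ distinct points of $K(x)$ lie in the interiors of $m$ disjoint intervals from $\cJ$. The preimages of these intervals are disjoint and have lower density at least $\gamma$ at $x$, so $m\gamma\le 1$. Therefore $K(x)=\{t_1<\cdots<t_m\}$ with $1\le m\le n$.

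It remains to read off the jump values. The set $\{u<t\}$ has density zero at $x$ if $t<t_1$, by \eqref{eq:compact}, but not if $t>t_1$, since $t_1\in K(x)$. Thus $u^\wedge(x)=t_1$, and symmetrically $u^\vee(x)=t_m$. For the same two reasons, if $2\le l\le \min\{m,n-1\}$ and $u^{l-1}(x)=t_{l-1}$, then \eqref{eq:jump values} holds for $t<t_l$ and fails for $t>t_l$, so that $u^l(x)=t_l$. Hence $u^l(x)=t_{\min\{l,m\}}$ for all $l=1,\ldots,n$.
\end{proof}

We can now prove Lahti's theorem \cite[Theorem 5.2]{L}.

\begin{theorem}\label{thm:main}
Let $u\in\BV(X)$. At $\cH$-almost every $x\in X$, the map $y\mapsto\{u^1(y),\ldots,u^n(y)\}$ is upper hemicontinuous in the $1$-fine topology. That is, for every $\eps>0$ there is a $1$-finely open set $U\ni x$ such that
\[
\min_{l_2\in\{1,\ldots,n\}}|u^{l_1}(y)-u^{l_2}(x)|<\eps\qquad\textrm{for all }y\in U\textrm{ and }l_1=1,\ldots,n.
\]
\end{theorem}

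\begin{proof}
Let $N$ be the union of the exceptional set of Lemma~\ref{lem:values} and the sets $N_{\{u\notin J\}}$, $J\in\cJ$, of Proposition~\ref{prop:exterior}. Then $\cH(N)=0$. Let $x\in X\setminus N$ and $\eps>0$. Since $K(x)$ is a finite subset of $\R$, we can choose $J\in\cJ$ with
\[
K(x)\subset\inte J\qquad\textrm{and}\qquad \overline J\subset\{t\in\R:\,\dist(t,K(x))<\eps\}.
\]
By Proposition~\ref{prop:exterior}, the set
\[
U:=O_{\{u\notin J\}}\setminus N
\]
is $1$-finely open. It contains $x$, by \eqref{eq:compact} with $F=\overline\R\setminus\inte J$. If $y\in U$, then $\{u\in\overline\R\setminus\overline J\}$ has density zero at $y$, and so $K(y)\subset\overline J$. Thus every point of $K(y)$ is at distance less than $\eps$ from $K(x)$. As $x,y\notin N$, Lemma~\ref{lem:values} shows that this is the desired inequality.
\end{proof}

\end{document}
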